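\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,mathtools,enumitem,hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\rca}{\mathsf{RCA}_0}
\newcommand{\wkl}{\mathsf{WKL}_0}
\newcommand{\aca}{\mathsf{ACA}_0}
\newcommand{\pica}{\Pi^1_1\mbox{-}\mathsf{CA}_0}
\newcommand{\fvp}{\mathrm{FVP}}
\newcommand{\lvp}{\mathrm{LVP}}
\newcommand{\Nb}{\mathbb{N}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\spc}[1]{\mathcal{#1}}
\newcommand{\CI}{\mathcal{C}([0,1])}
\newcommand{\peq}{\preccurlyeq}
\DeclareMathOperator{\supp}{supp}

\title[A short analysis of Ekeland's principle]{A short analysis of Ekeland's variational principle in second-order arithmetic}
\author{Claude}
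\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fern\'andez-Duque, Shafer and Yokoyama proved that Ekeland's variational principle is equivalent to $\pica$, that its localized form keeps this strength for continuous functions, and that other natural restrictions are equivalent to $\wkl$ or $\aca$. We give a short proof of these equivalences, including their refinements to particular spaces and to bounded functions. The upper bounds in $\aca$ and $\pica$ all come from one proximal iteration. The reversals of the localized principle all come from the existence of endpoints of closed sets.
\end{abstract}

\maketitle

\section{Introduction}

\emph{Reverse mathematics}, which goes back to Friedman~\cite{Friedman}, measures a theorem by the set existence axioms it requires. One proves the theorem in a subsystem of second-order arithmetic, and then derives that subsystem from the theorem over the base theory $\rca$. Much of analysis is found at the level of weak K\"onig's lemma ($\wkl$) or arithmetical comprehension ($\aca$). Fern\'andez-Duque, Shafer and Yokoyama~\cite{FSY} discovered that Ekeland's variational principle reaches the far stronger system of $\Pi^1_1$-comprehension ($\pica$), and that it does so even for continuous functions. The purpose of this article is to give a simpler proof of their classification.

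We keep their terminology. A \emph{potential} on a metric space $\spc X$ is a lower semi-continuous function $f\colon\spc X\to[0,\infty]$, and its \emph{support} $\supp(f)$ consists of the points where it is finite. We always assume that the support is non-empty.

\begin{Definition}
Fix a potential $f$ and an $\varepsilon>0$. For $x\in\supp(f)$, write $y\peq x$ if
\[ f(y)+\varepsilon d(x,y)\le f(x). \]
The point $x$ is \emph{$\varepsilon$-critical} if $y\peq x$ holds only for $y=x$.
\end{Definition}

The relation $\peq$ is transitive, by the triangle inequality.

\begin{Theorem}[Ekeland~\cite{Ekeland}]
Let $f$ be a potential on a complete metric space and let $\varepsilon>0$. For each $x_0\in\supp(f)$ there is an $\varepsilon$-critical point $x_*\peq x_0$.
\end{Theorem}

This is the \emph{localized variational principle} ($\lvp$). The \emph{free variational principle} ($\fvp$) asserts only that an $\varepsilon$-critical point exists. For complete separable spaces, the main result of~\cite{FSY} (Theorems~11.1--11.3 there) is that over $\rca$ the two principles have exactly the following strengths.
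\[
\begin{array}{l|cc}
 & \text{compact }\spc X & \text{arbitrary }\spc X\\ \hline
\fvp\text{ for continuous }f & \wkl & \aca\\
\fvp\text{ for arbitrary }f & \aca & \pica\\
\lvp\text{ for continuous or arbitrary }f & \aca & \pica
\end{array}
\]
In addition, each lower bound holds for bounded functions on a specific space.

The usual proof of Ekeland's theorem takes infima of $f$ over the closed sets $\{y:y\peq x\}$, and such infima are not available in $\aca$. In~\cite{FSY} the continuous case is treated by a Br\'ezis--Browder argument~\cite{BB} with open approximations to these sets, which requires control of the rates at which the approximate infima converge. The general case is then reduced to the continuous one, by constructing an `honest' code for $f$, constructing a continuous envelope from that code, and transferring critical points back from the envelope. The $\lvp$ is reversed by way of the $\fvp$, using a rescaling lemma, `pseudofibrations', and closed isometric embeddings into $\CI$.

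We replace this machinery by two observations. First, let $x_{n+1}$ minimize $f+\frac\varepsilon2 d(x_n,\cdot)$ up to an error of $2^{-n}$, so that
\[ f(x_{n+1})+\tfrac\varepsilon2 d(x_n,x_{n+1})\le f(y)+\tfrac\varepsilon2 d(x_n,y)+2^{-n}\qquad\text{for all }y. \]
Taking $y=x_n$ and summing shows that the sequence converges to some $x_*$. Letting $n\to\infty$ gives $f(x_*)\le f(y)+\frac\varepsilon2 d(x_*,y)$ for all $y$, so $x_*$ is $\varepsilon$-critical. Since the minimization is always over the same set, it can be done on a countable approximation to the epigraph of $f$ that is fixed in advance. The cases in $\aca$ and $\pica$ differ only in the reason why this approximation exists (\S\ref{secCrit}).

Second, the $\lvp$ for continuous functions gives every closed set $K$ within distance $1$ of a point $x_0\in K$ an \emph{endpoint}: a point that has no other point of $K$ directly behind it, as seen from $x_0$. In $[0,1]$, endpoints provide least upper bounds. In $\CI$, an endpoint of one explicit closed set tells us which trees in a given sequence have paths (\S\ref{secLVP}). The other reversals are in \S\ref{secRev}, and the theorems are stated in full in \S\ref{secConc}. We use no result of~\cite{FSY}, only the textbook facts from~\cite{Simpson} recalled in \S\ref{secSSOA} and \S\ref{secCode}.

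Several of the ideas have earlier sources. The iteration is the proximal point method of Martinet~\cite{Martinet} and Rockafellar~\cite{Rockafellar}, with the distance in place of its square; see Attouch and Soubeyran~\cite{AS} for related algorithms with a cost to move. Our approximations to the epigraph are relatives of the separably closed and located sets studied by Brown~\cite{Brown} and by Giusto and Simpson~\cite{GS}. The reversal to $\wkl$ places spikes along a Specker sequence~\cite{Specker}, a familiar device in computable and constructive analysis (see e.g.~\cite{DH}). From~\cite{FSY} we take the use of the extreme value theorem in $\wkl$, the reversal through least upper bounds, the coding of integers by positions of tent functions, and the idea of trapping a localized critical point in a closed set by adding a function that vanishes exactly there. Our two reversals on the Baire space are streamlined versions of \cite[Propositions~9.2 and~9.5]{FSY}.

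We know of no proof of the classification other than that of~\cite{FSY}. The sequel~\cite{FSTY} on Caristi's theorem quotes it, together with the reduction through envelopes. Bridges~\cite{Bridges} proves an approximate form of Ekeland's principle constructively for locally compact spaces, and Freund, Pischke and Uftring~\cite{FPU} treat Caristi's theorem under a different representation of the reals.

\section{Subsystems of second-order arithmetic}\label{secSSOA}

The theory $\rca$ has $\Delta^0_1$-comprehension and $\Sigma^0_1$-induction. It allows definitions by primitive recursion, proves that the $\Sigma^0_1$ formulas are closed under bounded quantification, and proves bounded $\Sigma^0_1$-comprehension \cite[\S II.3]{Simpson}. By the last fact, finitely many $\Sigma^0_1$ case distinctions may be made at once. For instance, a non-empty finite list of reals has a least member. The theories $\wkl$, $\aca$ and $\pica$ are successively stronger, and we recognize them as follows.

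\begin{Theorem}\label{thmSystems}
The following hold over $\rca$.
\begin{enumerate}[label=(\roman*)]
\item $\wkl$ is equivalent to the statement that every cover of $[0,1]$ by a sequence of rational open intervals has a finite subcover. It is also equivalent to the statement that for all injections $g_0,g_1\colon\Nb\to\Nb$ with disjoint ranges there is a \emph{separator}, meaning an $x\in2^\Nb$ with $x(g_i(k))=i$ for all $i<2$ and all $k$ \cite[IV.1.2, IV.4.4]{Simpson}.
\item $\aca$ is equivalent to the existence of the range of every injection $\Nb\to\Nb$, and to the existence of a least upper bound for every sequence in $[0,1]$ \cite[III.1.3, III.2.2]{Simpson}.
\item $\pica$ is equivalent to the existence of $\{i:T_i\text{ has an infinite path}\}$ for every sequence $(T_i)_{i\in\Nb}$ of subtrees of $\Nb^{<\Nb}$ \cite[VI.1.1]{Simpson}.
\end{enumerate}
\end{Theorem}

It is convenient to merge a sequence of trees into one graph. An \emph{ascending graph} is a relation $\to$ on the positive integers such that $k\to m$ implies $k<m$. A vertex $k$ is \emph{ill-founded} if there is an infinite walk $k=k_0\to k_1\to\cdots$. If each member of a set $S$ has a successor in $S$, then all members of $S$ are ill-founded, since we can iterate the map that picks the least successor in $S$.

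\begin{Lemma}[$\rca$]\label{lemGraph}
If the ill-founded vertices of every ascending graph form a set, then $\pica$ holds.
\end{Lemma}

\begin{proof}
Given trees $(T_i)_{i\in\Nb}$, number the pairs $(i,\sigma)\in\Nb\times\Nb^{<\Nb}$ so that extending $\sigma$ increases the number. Put $(i,\sigma)\to(i,\sigma^\frown m)$ when $\sigma^\frown m\in T_i$. Then $T_i$ has an infinite path exactly when $(i,\varnothing)$ is ill-founded.
\end{proof}

\section{Metric spaces and potentials in second-order arithmetic}\label{secCode}

We use the same codes as~\cite{FSY}. A complete separable metric space $\spc X$ is given by a pseudometric $d$ on a non-empty set $X\subseteq\Nb$. Its points are the sequences $(a_i)_{i\in\Nb}$ in $X$ with $d(a_i,a_j)\le2^{-i}$ for $i\le j$. The space is \emph{compact} if there is a sequence whose $i$th term is a finite $2^{-i}$-net. A \emph{ball} is an open ball $B_r(a)$ with $a\in X$ and $r\in\Qb_{>0}$, and $B_r(a)\Subset B_s(b)$ means that $d(a,b)+r<s$. An \emph{open set} is the union of a list of balls $B_{r_i}(b_i)$, in which we allow empty entries with $r_i=0$. A \emph{closed set} is the complement of an open set.

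A \emph{continuous function} $f\colon\spc X\to\Rb$ is coded by an enumeration of pairs $(B,J)$, where $B$ is a ball and $J$ is a rational open interval, read as `$f[B]\subseteq\overline J$' \cite[II.6.1]{Simpson}. The enumeration must be closed under shrinking $B$ and enlarging $J$ in the sense of $\Subset$. Any two intervals paired with the same ball must have intersecting closures, and each point must lie in balls paired with arbitrarily short intervals.

A \emph{potential} is coded by an enumeration of pairs $(B,q)$ with $q\in\Qb$, read as `$f\ge q$ on $B$' \cite[Definition~4.1]{FSY}. The enumeration must contain every $(B,0)$, and must be closed under shrinking $B$ in the sense of $\Subset$ and under decreasing $q$. The value $f(x)$ is the supremum of the $q$ paired with balls containing $x$, and it is required to exist in $[0,\infty]$ for every $x$. We call $f$ \emph{bounded} if a single real bounds it on all of $\spc X$. Note that $f(x)>q$ is a $\Sigma^0_1$ condition for either kind of code, and that $f(x)<q$ is also $\Sigma^0_1$ for a continuous function.

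\begin{Theorem}\label{thmFacts}\
\begin{enumerate}[label=(\roman*)]
\item\label{itOpen} \textup{($\rca$)} A $\Sigma^0_1$ condition on points that respects equality defines an open set, uniformly in number parameters. Likewise, a $\Pi^0_1$ condition defines a closed set \cite[II.5.7]{Simpson}.
\item\label{itMin} \textup{($\wkl$)} A continuous real function on a compact space attains a minimum \cite[IV.2.2]{Simpson}.
\item\label{itBW} \textup{($\aca$)} A sequence in a compact space has a convergent subsequence \cite[III.2.7]{Simpson}.
\end{enumerate}
\end{Theorem}

The next routine lemma supplies all the function codes that we need.

\begin{Lemma}[$\rca$]\label{lemCode}
Suppose that a formula assigns a real $f(x)\ge0$ to each $x\in\spc X$, respecting equality. If $f(x)>q$ is a $\Sigma^0_1$ condition on $x\in\spc X$ and $q\in\Qb$, then $f$ has a code as a potential. If $f(x)<q$ is also $\Sigma^0_1$, then $f$ has a code as a continuous function.
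\end{Lemma}

\begin{proof}
By Theorem~\ref{thmFacts}\ref{itOpen}, the sets $\{x:f(x)>q\}$ are uniformly open. Enumerate $(B,q)$ if $q\le0$, or if $B\Subset B'$ for a ball $B'$ listed in $\{x:f(x)>q'\}$ for some $q'\ge q$. For the second claim, enumerate $(B,J)$ if $B\Subset B'$ for a ball $B'$ listed in $\{x:f(x)\in J'\}$ for some rational open interval $J'\subseteq J$. The closure conditions are built in, and each enumerated pair makes a true assertion about $f$. Every point of a ball $B'$ lies in some $B\Subset B'$, so the enumerated pairs determine the value $f(x)$ at each $x$.
\end{proof}

In particular, non-negative continuous functions are potentials. Also, if $K$ is closed and $\varphi\colon\spc X\to[0,1]$ is continuous, then
\begin{equation}\label{eqPenalty}
\varphi_K(x)=\begin{cases}\varphi(x)&\text{if }x\in K,\\ 4&\text{if }x\notin K\end{cases}
\end{equation}
is a bounded potential. Indeed, $\varphi_K(x)>q$ holds exactly when $\varphi(x)>q$, or $x\notin K$ and $q<4$.

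Finally, we fix the particular spaces. The square $[0,1]^2$ has the max metric. In the Baire space $\Nb^\Nb$ and the Cantor space $2^\Nb$, sequences that first differ at $k$ have distance $2^{-k}$. The spaces $[0,1]$, $[0,1]^2$ and $2^\Nb$ are compact, provably in $\rca$. The space $\CI$ is the completion of the rational piecewise linear functions in the supremum norm, and $\spc B$ denotes its closed unit ball. The values of $h\in\CI$, and the numbers $\|h\|_I=\sup_{t\in I}|h(t)|$ for rational closed intervals $I$, are computed uniformly from the approximations to $h$.

\section{Critical points of potentials}\label{secCrit}

Throughout this section, $f$ is a potential on $\spc X$ and $C\subseteq\spc X$ is a closed set that meets $\supp(f)$. We first describe the countable data on which the iteration runs.

\begin{Definition}[$\rca$]
An \emph{$n$-witness} for a pair $(a,q)\in X\times\Qb$ is a point $y\in C$ with $d(a,y)\le2^{-n}$ and $f(y)\le q$. A \emph{sampling of $f$ on $C$} is a sequence $(W_n)_{n\in\Nb}$ of subsets of $X\times\Qb$ such that, for all $n$,
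\begin{enumerate}[label=(S\arabic*)]
\item\label{sOne} every pair in $W_n$ has an $n$-witness, and
\item\label{sTwo} for every $y\in C\cap\supp(f)$, the set $W_n$ contains pairs arbitrarily close to $(y,f(y))$.
\end{enumerate}
\end{Definition}

\begin{Lemma}\label{lemSample}
A sampling of $f$ on $C$ exists
\begin{enumerate}[label=(\roman*)]
\item \textup{($\aca$)} if $f$ is continuous and $C=\spc X$;
\item \textup{($\aca$)} if $\spc X$ is compact;
\item \textup{($\pica$)} always.
\end{enumerate}
\end{Lemma}

\begin{proof}
For (i), take $W_n=\{(a,q):f(a)<q\}$. For (ii) and (iii), let $W_n$ consist of all pairs that have an $n$-witness. Conditions \ref{sOne} and \ref{sTwo} are immediate, and we need only see that the latter sequence exists. Having an $n$-witness is a $\Sigma^1_1$ property, which settles (iii).

For (ii), the $n$-witnesses for $(a,q)$ form a closed set $D=\spc X\setminus\bigcup_iB_{r_i}(b_i)$, uniformly in $a,q,n$. We claim that $D\ne\varnothing$ is equivalent to the arithmetical statement
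\[ \forall N\,(\exists c\in X)\,(\forall i<N)\ \ d(c,b_i)>r_i-2^{-N}. \]
If $y\in D$, then any $c$ with $d(c,y)<2^{-N}$ will do. Conversely, let $c_N$ be the least suitable $c$ for $N$. By Theorem~\ref{thmFacts}\ref{itBW}, a subsequence of $(c_N)_{N\in\Nb}$ has a limit $y$. Then $d(y,b_i)\ge r_i$ for all $i$, so $y\in D$.
\end{proof}

\begin{Proposition}[$\aca$]\label{propProx}
If $f$ has a sampling on $C$, then for each $\lambda>0$ there is an $x_*\in C\cap\supp(f)$ such that $f(x_*)\le f(y)+\lambda d(x_*,y)$ for all $y\in C$.
\end{Proposition}

\begin{proof}
Each $W_n$ is non-empty by \ref{sTwo}, and its members $(a,q)$ have $q\ge0$ by \ref{sOne}. Pick $(a_0,q_0)\in W_0$. Let $(a_{n+1},q_{n+1})$ be the first pair in $W_{n+1}$ at which $q+\lambda d(a_n,a)$ is within $2^{-n}$ of its infimum over $(a,q)\in W_{n+1}$. This pair is an arithmetical function of $n$ and $a_n$, so the sequence exists by primitive recursion. By \ref{sTwo},
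\begin{equation}\label{eqProx}
q_{n+1}+\lambda d(a_n,a_{n+1})\le f(y)+\lambda d(a_n,y)+2^{-n}\qquad\text{for all }y\in C.
\end{equation}
Taking $y$ to be an $n$-witness for $(a_n,q_n)$ gives
\[ \lambda d(a_n,a_{n+1})\le q_n-q_{n+1}+(\lambda+1)2^{-n}. \]
Hence $\lambda\sum_nd(a_n,a_{n+1})\le q_0+2(\lambda+1)$, and $(a_n)_{n\in\Nb}$ is Cauchy. Arithmetical comprehension provides a rate of convergence, and thus a limit $x_*\in\spc X$.

Any open set containing $x_*$ contains all $n$-witnesses for $(a_n,q_n)$ once $n$ is large. Witnesses exist and lie in $C$, so $x_*$ is not in the open set $\spc X\setminus C$. Similarly, if $p<f(x_*)$ is rational, then the open set $\{x:f(x)>p\}$ shows that $p<q_n$ for all large $n$. Letting $n\to\infty$ in \eqref{eqProx}, we get $p\le f(y)+\lambda d(x_*,y)$ for all $y\in C$. As $p<f(x_*)$ was arbitrary, the required inequality follows. It makes $f(x_*)$ finite, because $C$ meets $\supp(f)$.
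\end{proof}

No sequence of witnesses was chosen in this proof, so no choice principle is involved.

\begin{Theorem}\label{thmUpper}\
\begin{enumerate}[label=(\roman*)]
\item\label{upOne} $\wkl$ proves the $\fvp$ for continuous potentials on compact spaces.
\item\label{upTwo} $\aca$ proves the $\fvp$ for continuous potentials.
\item\label{upThree} $\aca$ proves the $\lvp$ for compact spaces.
\item\label{upFour} $\pica$ proves the $\lvp$.
\end{enumerate}
\end{Theorem}

\begin{proof}
A minimum point is $\varepsilon$-critical, so \ref{upOne} follows from Theorem~\ref{thmFacts}\ref{itMin}.

For \ref{upTwo}, let $C=\spc X$. For \ref{upThree} and \ref{upFour}, let $C=\{y:y\peq x_0\}$, which contains $x_0$ and is $\Pi^0_1$, hence closed. In each case Lemma~\ref{lemSample} gives a sampling. Let $x_*\in C$ be given by Proposition~\ref{propProx} with $\lambda=\varepsilon/2$. If $y\peq x_*$, then $y\in C$ by transitivity, so
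\[ \varepsilon d(x_*,y)\le f(x_*)-f(y)\le\tfrac\varepsilon2d(x_*,y), \]
and therefore $y=x_*$.
\end{proof}

\section{Reversals of the free variational principle}\label{secRev}

From now on $\varepsilon=1$, and \emph{critical} means $1$-critical. One construction gives the reversals to $\wkl$ on both $[0,1]$ and the Cantor space.

\begin{Lemma}[$\rca$]\label{lemSpikes}
Let $\spc X$ have diameter at most $1$, and let $(U_k)_{k\in\Nb}$ be an open cover of $\spc X$. Suppose that $(p_n)_{n\in\Nb}$ is a sequence of points with $p_n\notin U_k$ for all $k<n$ and $\sum_{i<n}d(p_i,p_{i+1})\le2$ for all $n$. Then some bounded continuous potential on $\spc X$ has no critical point.
\end{Lemma}

\begin{proof}
Put $s_n=2+2^{-n}-\sum_{i<n}d(p_i,p_{i+1})$. Then $0<s_n\le3$ and $s_{n+1}+d(p_n,p_{n+1})<s_n$. Define
\[ f(x)=\min_n\big(s_n+2^nd(x,p_n)\big). \]
The term with $n=0$ is at most $4$. For each $x$ there are $k$, $j$ and a ball $B_r(a)$ listed in $U_k$ such that $d(x,a)+2^{-j}<r$. This $\Sigma^0_1$ condition ensures that $d(x,p_n)>2^{-j}$ for $n>k$, so that all terms with $n\ge k+j+2$ exceed $4$. Thus $f(x)$ is the minimum of a finite list whose length is found by a search. By Lemma~\ref{lemCode}, $f\colon\spc X\to[0,4]$ is continuous.

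Given $x$, let the minimum be attained at $n$. Then
\[ f(p_{n+1})+d(x,p_{n+1})\le s_{n+1}+d(p_n,p_{n+1})+d(x,p_n)<s_n+d(x,p_n)\le f(x). \]
So $p_{n+1}\peq x$, and $p_{n+1}\ne x$ because the inequality is strict.
\end{proof}

\begin{Proposition}[$\rca$]\label{propWKL}
On either $[0,1]$ or the Cantor space, the $\fvp$ for bounded continuous potentials implies $\wkl$.
\end{Proposition}

\begin{proof}
Suppose that $\wkl$ fails. We verify the hypotheses of Lemma~\ref{lemSpikes} for each space.

On $[0,1]$, take a cover by rational open intervals $U_k$ that has no finite subcover. Let $p_n$ be the least point of $[0,1]\setminus\bigcup_{k<n}U_k$. It can be computed, as it is $0$ or the right end of one of these intervals. The sequence is non-decreasing, so $\sum_{i<n}d(p_i,p_{i+1})\le1$.

On $2^\Nb$, take injections $g_0,g_1$ with disjoint ranges and no separator. Then the open sets
\[ U_k=\{x:x(g_0(k))=1\text{ or }x(g_1(k))=0\} \]
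cover $2^\Nb$. Let $p_n$ be the characteristic function of $\{g_1(k):k<n\}$. We have $p_n\notin U_k$ for $k<n$, and $\sum_{i<n}d(p_i,p_{i+1})=\sum_{i<n}2^{-g_1(i)}\le2$.
\end{proof}

\begin{Proposition}[$\rca$]\label{propBaireACA}
On the Baire space, the $\fvp$ for bounded continuous potentials implies $\aca$.
\end{Proposition}

\begin{proof}
Given an injection $g\colon\Nb\to\Nb$, let $x_*$ be a critical point of the continuous function
\[ f(x)=\sum\{2^{-k}:g(x(k))\ne k\}. \]
If $g(m)=k$ but $g(x_*(k))\ne k$, then changing $x_*(k)$ to $m$ moves $x_*$ by $2^{-k}$ and lowers $f$ by $2^{-k}$, which is impossible. So the range of $g$ is the set $\{k:g(x_*(k))=k\}$.
\end{proof}

\begin{Proposition}[$\rca$]\label{propBairePi}
On the Baire space, the $\fvp$ for bounded potentials implies $\pica$.
\end{Proposition}

\begin{proof}
Fix an ascending graph. Let $K$ be the closed set of all $x\in\Nb^\Nb$ such that, for all $k\ge1$,
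\[ \text{if }x(k)\ne0\text{, then }k\to x(k)\text{ and }x(x(k))\ne0. \]
Put $\varphi(x)=\sum\{2^{-k}:k\ge1\text{ and }x(k)=0\}$, and let $x_*$ be a critical point of the potential $\varphi_K$ of~\eqref{eqPenalty}. The zero sequence lies in $K$ and is $\peq$ every point outside $K$, so $x_*\in K$. Thus each member of $S=\{k\ge1:x_*(k)\ne0\}$ has a successor in $S$, and so is ill-founded.

Suppose that some $k\notin S$ begins an infinite walk $k=k_0\to k_1\to\cdots$. The walk is increasing, so we may define $y$ by setting $y(k_j)=k_{j+1}$ for all $j$ and letting $y$ agree with $x_*$ elsewhere. Then $y$ is non-zero along the walk and wherever $x_*$ is non-zero. It follows that $y\in K$ and that $\varphi(x_*)-\varphi(y)\ge2^{-k}=d(x_*,y)$, a contradiction. Hence $S$ is the set of ill-founded vertices, and Lemma~\ref{lemGraph} applies.
\end{proof}

\section{The localized variational principle and endpoints}\label{secLVP}

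All remaining reversals, free as well as localized, pass through one geometric statement.

\begin{Definition}[$\rca$]
Let $K\subseteq\spc X$ be closed and let $x_0\in K$. A point $x\in K$ is an \emph{endpoint of $K$ seen from $x_0$} if the only $y\in K$ with
\[ d(x_0,y)=d(x_0,x)+d(x,y) \]
is $y=x$. The space $\spc X$ has the \emph{endpoint property} if an endpoint exists for all such $K$ and $x_0$ with $d(x_0,\cdot)\le1$ on $K$.
\end{Definition}

\begin{Lemma}[$\rca$]\label{lemEnd}
Each of the following implies that $\spc X$ has the endpoint property:
\begin{enumerate}[label=(\roman*)]
\item\label{endOne} the $\lvp$ for bounded continuous potentials on $\spc X$;
\item\label{endTwo} the $\fvp$ for bounded potentials on $\spc X$, if $\spc X$ has diameter at most $3$;
\item\label{endThree} the $\fvp$ for bounded potentials on $\spc X$, if $\spc X=\CI$.
\end{enumerate}
\end{Lemma}

\begin{proof}
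Given $K$ and $x_0$, put $\varphi(x)=\max\{0,1-d(x_0,x)\}$. For $x,y\in K$ we have $\varphi(x)-\varphi(y)=d(x_0,y)-d(x_0,x)$. So if a potential agrees with $\varphi$ on $K$, then each of its critical points in $K$ is an endpoint. We find such a point in each case.

\smallskip\noindent\ref{endOne}
Write $\spc X\setminus K=\bigcup_iB_{r_i}(b_i)$ and put
\[ g(x)=\sum_i2^{-i-1}\min\big\{1,\max\{0,r_i-d(x,b_i)\}\big\}. \]
Then $g\colon\spc X\to[0,1]$ is continuous and vanishes exactly on $K$. Let $x_*\peq x_0$ be a critical point of $\varphi+g$. We have
\[ 1+g(x_*)\le\varphi(x_*)+d(x_0,x_*)+g(x_*)\le\varphi(x_0)+g(x_0)=1, \]
so $x_*\in K$.

\smallskip\noindent\ref{endTwo}
Use the potential $\varphi_K$ of~\eqref{eqPenalty}. A critical point $x$ with $d(x_0,x)\le3$ lies in $K$, since otherwise $x\ne x_0$ and $\varphi_K(x_0)+d(x_0,x)\le4=\varphi_K(x)$.

\smallskip\noindent\ref{endThree}
After a translation, $x_0=0$. By the previous paragraph, it suffices to find a critical point of $\varphi_K$ of norm at most $3$. Points far from $K$ are trivially critical, so we exploit the fact that every function is nearly constant near $0$. For $h\in\CI$, put
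\[ (R_nh)(t)=h\big(2^{-n-1}(1+t)\big)-h(0)-2\qquad\text{and}\qquad F(h)=\min_n\varphi_K(R_nh). \]
Each $h$ satisfies the $\Sigma^0_1$ condition $\|h-h(0)\|_{[0,2^{-N}]}<1$ for some $N$. For $n\ge N$ we then have $1<\|R_nh\|\le3$, so $\varphi_K(R_nh)=4$. Thus the minimum may be taken over $n\le N$, and $F$ is a bounded potential by Lemma~\ref{lemCode}.

Let $h$ be a critical point of $F$, with $N$ as above. Choose $n$ with $F(h)=\varphi_K(R_nh)$, taking $n=N$ if $F(h)=4$, and put $x=R_nh$. Either $x\in K$ or $n=N$, so $\|x\|\le3$. To see that $x$ is critical for $\varphi_K$, suppose that $\varphi_K(y)+\|y-x\|\le\varphi_K(x)$. Define $w\in\CI$ by $w(0)=0$ and $w(2^{-n-1}(1+t))=(y-x)(t)$ for $t\in[0,1]$, with $w$ linear on $[0,2^{-n-1}]$ and constant on $[2^{-n},1]$. Then $R_n(h+w)=y$ and $\|w\|=\|y-x\|$, whence $F(h+w)+\|w\|\le F(h)$. Therefore $w=0$ and $y=x$.
\end{proof}

Item \ref{endThree} serves only to keep the potential bounded on the unbounded space $\CI$.

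\begin{Proposition}[$\rca$]\label{propEndACA}
If $[0,1]$ or $[0,1]^2$ has the endpoint property, then $\aca$ holds.
\end{Proposition}

\begin{proof}
Given a sequence $(c_n)_{n\in\Nb}$ in $[0,1]$, let $K=\{t\in[0,1]:\forall n\,(c_n\le t)\}$. An endpoint of $K$ seen from $1$ is the least element of $K$, that is, the least upper bound of the sequence. In the square, use $K\times\{0\}$ seen from $(1,0)$.
\end{proof}

\begin{Proposition}[$\rca$]\label{propEndPi}
If $\CI$ or its closed unit ball $\spc B$ has the endpoint property, then $\pica$ holds.
\end{Proposition}

\begin{proof}
Fix an ascending graph. For $k,m\ge1$, put
\[ I_k=[2^{-k-1},2^{-k}]\qquad\text{and}\qquad I_{k,m}=2^{-k-1}+2^{-k}I_m. \]
The intervals $I_{k,m}$ lie in $[0,1/2]$ and have disjoint interiors. For fixed $k$, their union is $I_k$ without its left end. A bump on $I_{k,m}$ will record the edge $k\to m$, and the value at $1$ will keep score. Let $K$ consist of the $h\in\CI$ such that
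\begin{enumerate}[label=(K\arabic*)]
\item\label{kOne} $0\le h(t)\le h(1)$ for all rational $t\in[0,1]$;
\item\label{kTwo} for all $k,m\ge1$, if $\|h\|_{I_{k,m}}>0$, then $k\to m$, $\|h\|_{I_k}\ge2^{-k}$ and $\|h\|_{I_m}\ge2^{-m}$;
\item\label{kThree} $h(1)\le\sum_{k\ge1}\min\{2^{-k},\|h\|_{I_k}\}$.
\end{enumerate}
These conditions are $\Pi^0_1$, so $K$ is closed. Moreover $0\in K$, and $\|h\|=h(1)\le1$ for all $h\in K$. Observe that if two functions satisfy both \ref{kOne} and \ref{kTwo}, then so does their sum.

Either hypothesis gives an endpoint $h$ of $K$ seen from $0$. If $\|h\|_{I_k}>0$, then by continuity $\|h\|_{I_{k,m}}>0$ for some $m$, and \ref{kTwo} applies. It follows that
\[ S=\{k\ge1:\|h\|_{I_k}>0\}=\{k\ge1:\|h\|_{I_k}\ge2^{-k}\} \]
exists by $\Delta^0_1$-comprehension, and that each member of $S$ has a successor in $S$. So all members of $S$ are ill-founded.

Suppose that some $k\notin S$ begins an infinite walk $k=k_0\to k_1\to\cdots$. Let $u$ be the function that is a tent of height $2^{-k_j}$ with base $I_{k_j,k_{j+1}}$ for each $j$, rises linearly from $0$ to $2^{-k}$ on $[1/2,1]$, and vanishes elsewhere. Since $k_j\ge k+j$, omitting the tents from the $j$th on changes $u$ by at most $2^{-j}$, so $u$ is a point of $\CI$. It satisfies \ref{kOne} because $k_j\ge k$, and \ref{kTwo} because $k_j\to k_{j+1}$ and $\|u\|_{I_{k_j}}=2^{-k_j}$ for all $j$. Hence $h+u$ satisfies \ref{kOne} and \ref{kTwo}.

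In passing from $h$ to $h+u$, the left side of \ref{kThree} grows by $2^{-k}$. On the right side, the $k$th term grows from $0$ to $2^{-k}$ and no term decreases. Thus $h+u\in K$. But $u\ne0$ and
\[ \|h+u\|=h(1)+u(1)=\|h\|+\|u\|, \]
which contradicts the choice of $h$. Hence $S$ is the set of ill-founded vertices, and Lemma~\ref{lemGraph} applies.
\end{proof}

\section{Conclusion}\label{secConc}

We can now assemble \cite[Theorems~11.1--11.3]{FSY}. The $\lvp$ for any class of spaces and potentials trivially implies the $\fvp$ for that class. Every reversal above used only bounded potentials and $\varepsilon=1$, so \emph{the three theorems below remain true if $f$ is also required to be bounded}, in any item and on any of the spaces named.

\begin{Theorem}
$\rca$ proves the equivalence of
\begin{enumerate}[label=(\alph*)]
\item $\wkl$;
\item the $\fvp$ for continuous potentials on compact spaces;
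\item the $\fvp$ for continuous potentials on the Cantor space;
\item the $\fvp$ for continuous potentials on $[0,1]$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Theorem~\ref{thmUpper}\ref{upOne} gives (a)$\Rightarrow$(b). Items (c) and (d) are instances of (b), and each implies (a) by Proposition~\ref{propWKL}.
\end{proof}

\begin{Theorem}\label{thmACA}
$\rca$ proves the equivalence of
\begin{enumerate}[label=(\alph*)]
\item $\aca$;
\item the $\fvp$ for continuous potentials;
\item the $\fvp$ for compact spaces;
\item the $\lvp$ for compact spaces;
\item the $\lvp$ for continuous potentials on compact spaces.
\end{enumerate}
Item \textup{(b)} may be restricted to the Baire space, and each of \textup{(c)--(e)} to either $[0,1]$ or $[0,1]^2$.
\end{Theorem}

\begin{proof}
By Theorem~\ref{thmUpper}\ref{upTwo} and~\ref{upThree}, (a) implies (b) and (d), and (d) contains (c) and (e). On the Baire space, (b) implies (a) by Proposition~\ref{propBaireACA}. On the interval or the square, each of (c)--(e) gives the endpoint property by Lemma~\ref{lemEnd}, and hence gives (a) by Proposition~\ref{propEndACA}.
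\end{proof}

\begin{Theorem}
$\rca$ proves the equivalence of
\begin{enumerate}[label=(\alph*)]
\item $\pica$;
\item the $\fvp$;
\item the $\lvp$ for continuous potentials;
\item the $\lvp$.
\end{enumerate}
Items \textup{(b)} and \textup{(d)} may be restricted to the Baire space, and each of \textup{(b)--(d)} to either $\CI$ or its closed unit ball.
\end{Theorem}

\begin{proof}
By Theorem~\ref{thmUpper}\ref{upFour}, (a) implies (d), which contains (b) and (c). On the Baire space, (b) and (d) imply (a) by Proposition~\ref{propBairePi}. On $\CI$ or $\spc B$, each of (b)--(d) gives the endpoint property by Lemma~\ref{lemEnd}, and hence gives (a) by Proposition~\ref{propEndPi}.
\end{proof}

The argument yields slightly more than is stated in~\cite{FSY}. In Theorem~\ref{thmACA}(e) the interval suffices, where~\cite{FSY} uses the square. Also, the function $\varphi+g$ in Lemma~\ref{lemEnd}\ref{endOne} is $2$-Lipschitz. So the $\lvp$ for bounded $2$-Lipschitz potentials is already equivalent to $\aca$ on $[0,1]$ and to $\pica$ on $\CI$.

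\end{document}
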